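\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{openproblem}[theorem]{Open problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Da}{\mathcal{D}_{\mathrm{a}}}
\newcommand{\Db}{\mathcal{D}_{\mathrm{b}}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
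\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[A complete characterisation of Wishart processes]{A complete characterisation of Wishart processes on Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all parameters and initial values for which the Wishart equation on a separable real Hilbert space has a positive solution. The linear drift is given by any generator $A$ of a $C_0$-semigroup, the diffusion coefficient $Q\neq0$ may be degenerate, and the constant drift $B$ is any bounded self-adjoint operator. Let $E$ be the smallest closed subspace that contains the ranges of $Q$ and $B$ and is invariant under the adjoint semigroup, and let $d=\dim(E+\operatorname{ran}x_0)$. A solution starting at $x_0$ exists if and only if either $d<\infty$ and $B\geq(d-1)Q$, or $B=mQ$ for an integer $m\geq\operatorname{rank}x_0$ and a trace condition holds. For $B=\alpha Q$ this removes both injectivity assumptions from a theorem of Cox, Cuchiero and Khedher and answers their two open problems. In particular, no choice of $A$ and $B$ produces a solution of infinite rank. We also prove that for $\dim E=\infty$ a continuous solution almost surely has rank exactly $m$ at all positive times.
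\end{abstract}
\maketitle

\section{Introduction}
This article settles the existence problem for the stochastic differential equation
\begin{equation}\label{eq:wishart}
dX_t=(B+X_tA+A^*X_t)\,dt+\sqrt{X_t}\,dW_t\sqrt Q+\sqrt Q\,dW_t^*\sqrt{X_t},\qquad X_0=x_0,
\end{equation}
in the cone $S^+(H)$ of bounded positive self-adjoint operators on a separable real Hilbert space $H$ of finite or infinite dimension. Throughout, $A$ generates a $C_0$-semigroup $T_t=\e^{tA}$ on $H$, the operator $B$ is bounded and self-adjoint, $Q\in S^+(H)\setminus\{0\}$, and $W$ is a cylindrical Brownian motion on the Hilbert--Schmidt operators $L_2(H)$. (For $Q=0$ the equation is deterministic and linear.) Solutions are weak both in the analytic and in the probabilistic sense, see Definition~\ref{def:solution}. Classical Wishart processes correspond to $B=\alpha Q$ with $\alpha\in\R$.

For $H=\R^n$ the theory goes back to Bru~\cite{Bru}, and two kinds of characterisation are known. Cuchiero, Filipovi\'c, Mayerhofer and Teichmann~\cite{CFMT} showed that~\eqref{eq:wishart} can be solved for \emph{every} $x_0$ precisely when $B\geq(n-1)Q$. Graczyk, Ma{\l}ecki and Mayerhofer~\cite[Theorem 1.3]{GMM} treated a \emph{given} $x_0$ in the case $A=0$, $Q=I$, $B=\alpha I$: a solution exists precisely when $\alpha\geq n-1$, or $\alpha$ is an integer and $\rank x_0\leq\alpha$. The same conditions describe the non-central Wishart distributions with invertible scale parameter, see~\cite{GMM,LM,M19}. Central Wishart distributions with singular scale parameter are treated in~\cite{M10}.

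In infinite dimensions, Benth and Simonsen~\cite{BS} constructed processes of rank one, and a general theory for $B=\alpha Q$ was developed by Cox, Cuchiero and Khedher~\cite{CCK}.\footnote{Statements, numbering and open problems are quoted from the April 2023 preprint of~\cite{CCK}.} Their main result \cite[Theorems 1.1 and 4.3]{CCK} assumes that $Q$ is injective, that $T_t$ is injective for some $t>0$, and that an integrability condition holds. It states that a solution then exists exactly when $\alpha$ is an integer and $\rank x_0\leq\alpha$, and that its rank equals $\alpha$ at almost all times. They ask whether a non-injective semigroup can make a non-integer $\alpha$ possible \cite[Open problem 1.2]{CCK}. They also ask which $\alpha$ and $x_0$ are possible when $Q$ is not injective, and how the answer depends on $A$ \cite[Open problem 1.3]{CCK}; this they raise for $H=\R^n$ as well. Affine covariance processes that may have infinite rank are available in the pure-jump case~\cite{CKK}. The recent invariance theorems of Abi Jaber and Tappe~\cite{AT} do not answer these questions: they require continuous coefficients and a state space with the Heine--Borel property, and they concern all initial values in that state space at once.

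The answer turns out to depend on a single dimension. Define
\begin{equation}\label{eq:defE}
E=\overline{\operatorname{span}}\bigcup_{t\geq0}T_t^*(\ran Q+\ran B),\qquad d(x)=\dim(E+\ran x)\in\N\cup\{\infty\}.
\end{equation}
The following theorem combines Theorems~\ref{thm:existence}, \ref{thm:char} and~\ref{thm:continuity} with Corollaries~\ref{cor:unique} and~\ref{cor:rankbound}.

\begin{theorem}\label{thm:intro}
Let $x_0\in S^+(H)$. Equation~\eqref{eq:wishart} has a solution if and only if at least one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:a} $d(x_0)<\infty$ and $B\geq(d(x_0)-1)Q$;
\item\label{it:b} $B=mQ$ for some $m\in\N_0$, $\rank x_0\leq m$, and $\int_0^1\tr(T_t^*BT_t)\,dt<\infty$.
\end{enumerate}
The solution is unique in law and has finite rank. In case~\ref{it:a}, and also whenever $Q$ is of trace class, it can be chosen with paths that are continuous in the trace norm.
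\end{theorem}

No injectivity or integrability is assumed, and solutions are not assumed to be of trace class. In more detail, we obtain the following.
\begin{enumerate}
\item For $B=\alpha Q$ with $\alpha\notin\N_0$, a solution exists if and only if $\alpha\geq d(x_0)-1$. This answers both open problems of~\cite{CCK}, see Corollary~\ref{cor:alpha}. Such a solution need not live on a fixed finite-dimensional subspace of $H$, see Example~\ref{ex:heat}.
\item If $\dim E=\infty$, for instance if $Q$ has infinite rank, then the existence of one solution forces $B$ to be an integer multiple of $Q$, see Corollary~\ref{cor:rigid}. So the proportionality of $B$ and $Q$, which is part of the model in~\cite{CCK}, becomes a conclusion.
\item For $H=\R^n$, Theorem~\ref{thm:intro} contains the two characterisations from~\cite{CFMT,GMM} recalled above. For a given $x_0$ and general $(A,B,Q)$ it appears to be new in finite dimensions too.
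\item Random initial values are covered without moment conditions, see Theorem~\ref{thm:char}. Theorem~\ref{thm:continuity} gives a necessary and sufficient condition for trace-norm continuity.
\item If $B=mQ$ and $\dim E\geq m+2$, then almost surely a continuous solution has rank $m$ for \emph{all} $t>0$, see Theorem~\ref{thm:rank}.
\end{enumerate}

Sufficiency of~\ref{it:b} is obtained by squaring Ornstein--Uhlenbeck processes, as in~\cite{Bru,CCK}. For~\ref{it:a} we transport a matrix-valued process from~\cite{CFMT} along a moving subspace of $H$.

The main work lies in the necessity. The first open problem alone has a short solution, because injectivity of $Q$ already makes $\int_0^tT_s^*QT_s\,ds$ injective. For general $B$, however, the marginals of $X$ need not be Wishart distributions, so the reduction to~\cite{GMM,LM,M19} used in~\cite{CCK} is not available. Nor can we test the generator at a boundary point of our choice as in~\cite[Proposition 4.18]{CFMT}, since we are given only one solution and do not know where it goes. Instead we fix $v\in H$, tilt the conditional law of $X_{s+t}$ so that $\la X_{s+t}v,v\ra$ has order $t^2$, rescale, and let $t\downarrow0$. The limit law does not involve $A$, and positivity of a Schur complement under this law compares $\la Bv,v\ra$ with $\la Qv,v\ra$ (Proposition~\ref{prop:key}). This bounds the rank of $X$. We then look at the event on which the rank is maximal. Either the noise can move the range of $X$ on this event, which leads to~\ref{it:b}, or it cannot, which leads to~\ref{it:a}.

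Several ingredients are borrowed. Exponential tilting combined with linear changes of variables was used for Wishart distributions in~\cite{M13,LM,GMM}. Determinants serve as test functions in~\cite{Bru,CFMT,GMM,CCK}. Ahdida and Alfonsi~\cite{AA} showed that for a diffusion coefficient of rank one a Schur complement is a squared Bessel process whose dimension is lowered by a rank; the same shift appears in~\eqref{eq:schur}. Finally, $E$ is a reachable subspace in the sense of control theory, and Kalman's rank condition was used in~\cite{M12} to decide when Wishart processes have transition densities.

\subsection{Outlook and open problems}
Our proofs use the special form $XA+A^*X$ of the linear drift and the absence of jumps. The finite-dimensional theory in~\cite{CFMT} needs neither.

\begin{openproblem}
Can a more general linear drift, or a jump part, produce an affine process of infinite rank with the diffusion part of~\eqref{eq:wishart} and $Q\neq0$?
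\end{openproblem}

We do not address pathwise uniqueness. Nor do we decide whether the trace condition in~\ref{it:b} alone gives continuous paths; Theorem~\ref{thm:continuity} shows that this is exactly the continuity problem for a Gaussian stochastic convolution.

\subsection{Structure of the article}
Section~\ref{sec:existence} contains the two constructions. Section~\ref{sec:laplace} provides the Laplace transform of an arbitrary solution and the dynamics of its minors. Necessity is proved in Section~\ref{sec:char}, which ends with examples. Section~\ref{sec:paths} deals with sample paths, and the appendix collects two elementary lemmas.

\subsection{Notation}
We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. Bounded and Hilbert--Schmidt operators are denoted by $L(\cdot,\cdot)$ and $L_2(\cdot,\cdot)$, positive trace class operators by $S_1^+(H)$, and positive definite matrices by $S^{++}(\R^n)$. We write $g\otimes h$ for $\la\cdot,g\ra h$ and $\adj z$ for the adjugate of a matrix $z$. The cone $S^+(H)$ carries the $\sigma$-algebra generated by the maps $x\mapsto\la xg,h\ra$. For $x\in S^+(H)$ and a bounded operator $P$ with values in $H$ we have $\ker(P^*xP)=\ker(xP)$, and therefore
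\begin{equation}\label{eq:rankcompression}
\rank(P^*xP)=\dim P^*(\ran x).
\end{equation}

The adjoint semigroup $(T_t^*)_{t\geq0}$ is strongly continuous and leaves $E$ invariant. We let $\Pi$ be the orthogonal projection onto $E^\perp$, so that $\Pi T_t^*=\Pi T_t^*\Pi$, and we put
\begin{equation*}
E_0=\ran Q+\ran B,\qquad Q_t=\int_0^tT_s^*QT_s\,ds,\qquad d_t(x)=\dim(E+T_t^*\ran x).
\end{equation*}
By~\eqref{eq:rankcompression},
\begin{equation}\label{eq:dt}
d_t(x)=\dim E+\rank(\Pi T_t^*xT_t\Pi).
\end{equation}
Finally, $\int\la dW_sg_s,h_s\ra$ is the stochastic integral of $g_s\otimes h_s$ with respect to $W$. Two such integrals have covariation $\int\la g_s,g_s'\ra\la h_s,h_s'\ra\,ds$.

\section{Existence of Wishart processes}\label{sec:existence}

We use a wide notion of solution, so that the non-existence statements are as strong as possible.

\begin{definition}\label{def:solution}
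A \emph{solution} to~\eqref{eq:wishart} consists of a filtered probability space satisfying the usual conditions, an $L_2(H)$-cylindrical Brownian motion $W$, and an $S^+(H)$-valued progressively measurable process $X$ such that, for each $t\geq0$ and $g,h\in D(A)$, almost surely $\int_0^t\|X_s\|_{L(H)}\,ds<\infty$ and
\begin{equation}\label{eq:weak}
\begin{aligned}
\la X_tg,h\ra&=\la X_0g,h\ra+\int_0^t\big(\la Bg,h\ra+\la X_sAg,h\ra+\la X_sg,Ah\ra\big)\,ds\\
&\quad+\int_0^t\la dW_s\sqrt Qg,\sqrt{X_s}h\ra+\int_0^t\la dW_s\sqrt Qh,\sqrt{X_s}g\ra.
\end{aligned}
\end{equation}
It is a \emph{continuous solution} if its paths lie in $S_1^+(H)$ and are continuous in the trace norm.
\end{definition}

The solutions in~\cite[Theorem 4.3]{CCK} are continuous solutions in this sense. Let $\Da$ and $\Db$ be the sets of all $x_0\in S^+(H)$ that satisfy condition~\ref{it:a} and condition~\ref{it:b} of Theorem~\ref{thm:intro}, respectively. Both sets are measurable, and either may be empty.

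\begin{theorem}\label{thm:existence}
For every probability measure $\mu$ on $S^+(H)$ with $\mu(\Da\cup\Db)=1$ there is a solution with initial law $\mu$. If $\mu(\Da)=1$, there is a continuous one.
\end{theorem}

We rely on the following special case of~\cite[Theorems 2.4 and 2.6]{CFMT}.

\begin{theorem}\label{thm:CFMT}
Let $V$ be a Euclidean space of dimension $n$, let $q\in S^+(V)$, $b\geq(n-1)q$, and $C\in L(V)$. There is a conservative Feller process on $S^+(V)$ with continuous paths which, for every starting point, is a weak solution of
\begin{equation*}
dZ_t=(b+CZ_t+Z_tC^*)\,dt+\sqrt{Z_t}\,d\widetilde W_t\sqrt q+\sqrt q\,d\widetilde W_t^*\sqrt{Z_t},
\end{equation*}
where $\widetilde W$ is a standard Brownian motion in $L_2(V)$.
\end{theorem}

Both constructions end with the same change of Brownian motion, which follows~\cite{Bru} and the proof of~\cite[Theorem 2.1]{CCK}.

\begin{lemma}\label{lem:polar}
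Let $V$ be a Euclidean space, $\widehat W$ an $L_2(H,V)$-cylindrical Brownian motion, and $Y$ a progressively measurable $L(H,V)$-valued process with locally square integrable paths. Put $X=Y^*Y$. On an extension of the probability space there is an $L_2(H)$-cylindrical Brownian motion $W$ with
\[
\int_0^t\la dW_sg,\sqrt{X_s}h\ra=\int_0^t\la d\widehat W_sg,Y_sh\ra,\qquad t\geq0,\ g,h\in H.
\]
\end{lemma}

\begin{proof}
The partial isometry $O_s=\lim_{\eps\downarrow0}(Y_sY_s^*+\eps I)^{-1/2}Y_s$ is progressively measurable and satisfies $O_s\sqrt{X_s}=Y_s$ and $(I-O_s^*O_s)\sqrt{X_s}=0$. Take an independent $L_2(H)$-cylindrical Brownian motion $W'$ and set
\[
W_t(C)=\int_0^t\la O_sC,d\widehat W_s\ra_{L_2(H,V)}+\int_0^t\la(I-O_s^*O_s)C,dW_s'\ra_{L_2(H)},\qquad C\in L_2(H).
\]
This is a continuous martingale, linear in $C$, with quadratic variation $t\|C\|_{L_2(H)}^2$. By L\'evy's theorem $W$ is a cylindrical Brownian motion. The two identities for $O_s$ give the claim.
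\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Solutions can be mixed by taking the disjoint union of their probability spaces. It therefore suffices to treat the cases $\mu(\Da)=1$ and $\mu(\Db)=1$. Let $x_0$ be an $\cF_0$-measurable random variable with law $\mu$.

\emph{The case $\mu(\Da)=1$.} Let $n$ be the largest integer with $B\geq(n-1)Q$. It is finite because $Q\neq0$, and $\dim E\leq d(x_0)\leq n$. Put $V=E\oplus\R^{n-\dim E}$. The self-adjoint operators $Q$ and $B$ map into $E$ and vanish on $E^\perp$. Let $q$, $b$ and $C$ be the extensions by zero to $V$ of $Q|_E$, of $B|_E$, and of the generator of $(T_t^*|_E)_{t\geq0}$. Then $b\geq(n-1)q$.

Let $J\colon V\to H$ be the identity on $E$, and let it map the standard basis of $\R^{n-\dim E}$ to an orthonormal basis of $\Pi\ran x_0$, followed by zeros if necessary. The Gram--Schmidt procedure gives a choice of $J$ that is measurable in $x_0$. As $JJ^*$ is the projection onto $E+\ran x_0$, we have $JJ^*x_0JJ^*=x_0$. Conditionally on $x_0$, run the process $Z$ of Theorem~\ref{thm:CFMT} from $J^*x_0J$, and define
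\[
J_t=T_t^*J\e^{-tC},\qquad Y_t=\sqrt{Z_t}J_t^*,\qquad X_t=Y_t^*Y_t=J_tZ_tJ_t^*.
\]
Then $X_0=x_0$, and $X$ is continuous in the trace norm because $V$ is finite-dimensional.

For $g,h\in D(A)$ put $g_t=J_t^*g$ and $h_t=J_t^*h$. Since $J_t$ is the identity on $E$, the component of $g_t$ in $E$ is $(I-\Pi)g$. Hence
\[
\la bg_t,h_t\ra=\la Bg,h\ra,\qquad\sqrt qg_t=\sqrt Qg,\qquad\tfrac{d}{dt}g_t=-C^*g_t+J_t^*Ag.
\]
In It\^o's formula for $\la X_tg,h\ra=\la Z_tg_t,h_t\ra$ the terms containing $C$ cancel, and we get
\begin{equation}\label{eq:Yform}
\begin{aligned}
d\la X_tg,h\ra&=\big(\la Bg,h\ra+\la X_tAg,h\ra+\la X_tg,Ah\ra\big)\,dt\\
&\quad+\la d\widehat W_t\sqrt Qg,Y_th\ra+\la d\widehat W_t\sqrt Qh,Y_tg\ra.
\end{aligned}
\end{equation}
Here $\widehat W$ agrees with $\widetilde W$ on $E$ and is an independent cylindrical Brownian motion on $E^\perp$. Lemma~\ref{lem:polar} turns~\eqref{eq:Yform} into~\eqref{eq:weak}.

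\emph{The case $\mu(\Db)=1$.} If $m=0$, take $X=0$. If $m\geq1$, then $\tr Q_1<\infty$, and $Q_{t+s}=Q_t+T_t^*Q_sT_t$ shows that $\tr Q_t<\infty$ for all $t$. For an $H$-cylindrical Brownian motion $w$, the stochastic convolution
\begin{equation}\label{eq:xi}
\xi_t=\int_0^tT_{t-s}^*\sqrt Q\,dw_s
\end{equation}
then has a predictable version, $\E\|\xi_t\|^2=\tr Q_t$, and $\la\xi_t,g\ra=\int_0^t\la\xi_s,Ag\ra\,ds+w_t(\sqrt Qg)$ a.s.\ for $g\in D(A)$; see~\cite[Theorems 5.2 and 5.4]{DZ}. Write $x_0=\sum_{i=1}^my_i\otimes y_i$, where the $y_i$ are the images under $\sqrt{x_0}$ of a measurably chosen orthonormal basis of $\ran x_0$, followed by zeros. With independent copies $(w^i,\xi^i)$ of $(w,\xi)$, put
\begin{equation}\label{eq:OU}
Y_t^i=T_t^*y_i+\xi_t^i,\qquad Y_th=(\la Y_t^i,h\ra)_{i=1}^m,\qquad X_t=Y_t^*Y_t=\sum_{i=1}^mY_t^i\otimes Y_t^i.
\end{equation}
The product rule for $\sum_i\la Y_t^i,g\ra\la Y_t^i,h\ra$ gives~\eqref{eq:Yform} with $\widehat W=(w^1,\dots,w^m)$ and $B=mQ$. Lemma~\ref{lem:polar} completes the proof.
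\end{proof}

\section{Laplace transforms and minors of Wishart processes}\label{sec:laplace}

\subsection{The Laplace transform}
The next theorem is a version of~\cite[Theorem 3.1]{CCK} for general $B$. We only use test operators of finite rank, and for these no integrability condition on $(A,Q)$ is needed.

\begin{theorem}\label{thm:laplace}
Let $X$ be a solution, $s,t\geq0$, $P\in L(\R^n,H)$, and $u\in S^{++}(\R^n)$. Put $\psi_r=(u^{-1}+2P^*Q_rP)^{-1}$ and
\begin{equation}\label{eq:Phi}
\Phi_t(x,P,u)=\tr(\psi_tP^*T_t^*xT_tP)+\int_0^t\tr(\psi_rP^*T_r^*BT_rP)\,dr.
\end{equation}
Then
\begin{equation}\label{eq:laplace}
\E\big[\exp(-\tr(uP^*X_{s+t}P))\,\big|\,\cF_s\big]=\exp(-\Phi_t(X_s,P,u)).
\end{equation}
\end{theorem}

We note two consequences before giving the proof.

\begin{corollary}\label{cor:unique}
The finite-dimensional distributions of a solution are determined by the law of $X_0$.
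\end{corollary}

\begin{proof}
Let $w\in S^+(H)$ have finite rank. By~\eqref{eq:laplace}, $\E[\e^{-\tr(wX_{s+t})}|\cF_s]=\e^{-c-\tr(w'X_s)}$, where $c\in\R$ and the finite-rank operator $w'\in S^+(H)$ depend only on $w,t,A,B,Q$. By backward induction, the law of $X_0$ determines $\E\exp(-\sum_j\tr(w_jX_{t_j}))$ for all finite families of times $t_j$ and of such operators $w_j$. These are the joint Laplace transforms of the matrices $P^*X_{t_j}P$.
\end{proof}

\begin{corollary}\label{cor:deterministic}
For every solution and every $s\geq0$ we have $\Pi X_s\Pi=\Pi T_s^*X_0T_s\Pi$ a.s. In particular, a.s.\ $d_r(X_s)=d_{s+r}(X_0)$ for all $r\geq0$.
\end{corollary}

\begin{proof}
If $h\in E^\perp$, then $QT_rh=BT_rh=0$ for all $r$. So~\eqref{eq:laplace} gives $\E[\e^{-u\la X_sh,h\ra}|\cF_0]=\e^{-u\la X_0T_sh,T_sh\ra}$ for all $u>0$, which means that $\la X_sh,h\ra=\la X_0T_sh,T_sh\ra$ a.s. Separability gives the first claim. The second follows from~\eqref{eq:dt} and $\Pi T_r^*=\Pi T_r^*\Pi$.
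\end{proof}

\subsection{Proof of Theorem~\ref{thm:laplace}}
Testing $X$ against vectors that move with the semigroup removes $A$ from the equation. For $x\in S^+(H)$ and $P\in L(\R^n,H)$ define
\begin{equation}\label{eq:Lambda}
\Lambda(x,P)=\tr\big(\adj(P^*xP)\,P^*(B-(n-1)Q)P\big).
\end{equation}

\begin{lemma}\label{lem:frame}
Let $X$ be a solution, let $\tau>0$, and let $P\in L(\R^n,H)$ have range in $D(A^2)$. For $r\in[0,\tau]$ put $P_r=T_{\tau-r}P$, $b_r=P_r^*BP_r$ and $q_r=P_r^*QP_r$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:frame} The process $(P_r^*X_rP_r)_{r\in[0,\tau]}$ has a modification $Z$ that is a continuous $S^+(\R^n)$-valued semimartingale with drift $b_r\,dr$ and
\begin{equation}\label{eq:cov}
d[Z_{ij},Z_{kl}]=(Z_{ik}q_{jl}+Z_{il}q_{jk}+Z_{jk}q_{il}+Z_{jl}q_{ik})\,dr.
\end{equation}
\item\label{it:det} The process $\det Z_r-\det Z_0-\int_0^r\Lambda(X_\rho,P_\rho)\,d\rho$ is a continuous local martingale. It is a martingale if $\|X_0\|_{L(H)}$ is bounded.
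\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:frame} The columns of $P_r$ belong to $C^1([0,\tau],D(A))$ and solve $g'+Ag=0$. By Lemma~\ref{lem:test}, for each $r$ we have a.s.
\[
P_r^*X_rP_r=P_0^*X_0P_0+\int_0^rb_\rho\,d\rho+N_r+N_r^*,\qquad N_r=\int_0^rP_\rho^*\sqrt{X_\rho}\,dW_\rho\sqrt QP_\rho.
\]
Let $Z_r$ be the right-hand side. By continuity it is positive for all $r$, and by Fubini's theorem it equals $P_r^*X_rP_r$ for $dr\otimes\P$-almost all $(r,\omega)$. This gives~\eqref{eq:cov}.

\ref{it:det} For invertible $z$ we have
\[
D^2\det(z)[y,y]=\det z\,\big((\tr z^{-1}y)^2-\tr(z^{-1}yz^{-1}y)\big).
\]
Contracted with~\eqref{eq:cov} at $Z=z$, the two terms in the bracket give $4\tr(z^{-1}q)$ and $(2n+2)\tr(z^{-1}q)$. So the second order term in It\^o's formula is $-(n-1)\tr(\adj(z)q)$, and by continuity this remains true for singular $z$. The first order term is $\tr(\adj(z)b)$. This proves the first assertion.

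The process $\tr Z$ has bounded drift and $d[\tr Z]\leq4\|q_r\|\tr Z\,dr$. If $\|X_0\|$ is bounded, localisation and the Burkholder--Davis--Gundy and Gronwall inequalities show that $\sup_r\tr Z_r$ has moments of all orders. The quadratic variation density of $\det Z$ is bounded by a polynomial in $\tr Z$, so the local martingale is a martingale.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laplace}]
By dominated convergence and density we may assume that $\ran P\subseteq D(A^2)$. Apply Lemma~\ref{lem:frame} with $\tau=s+t$, and put $\Psi_r=\psi_{\tau-r}$, so that $\Psi_r'=2\Psi_rq_r\Psi_r$. The process
\[
F_r=\exp\Big(-\tr(\Psi_rZ_r)-\int_r^\tau\tr(\Psi_\rho b_\rho)\,d\rho\Big)
\]
is bounded. By~\eqref{eq:cov} its drift is $F_r\big(-\tr(\Psi_r'Z_r)+2\tr(\Psi_rq_r\Psi_rZ_r)\big)\,dr=0$. Hence $\E[F_\tau|\cF_s]=F_s$, which is~\eqref{eq:laplace}.
\end{proof}

\section{Characterisation of Wishart processes}\label{sec:char}

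In this section we prove the converse of Theorem~\ref{thm:existence}.

\begin{theorem}\label{thm:char}
Every solution satisfies $X_0\in\Da\cup\Db$ a.s. Hence a solution with initial law $\mu$ exists if and only if $\mu(\Da\cup\Db)=1$.
\end{theorem}

The following two corollaries are special cases.

\begin{corollary}\label{cor:alpha}
Let $B=\alpha Q$ with $\alpha\in\R\setminus\N_0$, and let $x_0\in S^+(H)$. A solution starting at $x_0$ exists if and only if $\alpha\geq d(x_0)-1$, and then there is a continuous one. If $Q$ has infinite rank, there is no solution for any $A$ and any $x_0$.
\end{corollary}

\begin{corollary}\label{cor:rigid}
If $\dim E=\infty$ and $X$ is a solution, then $B=mQ$ for some $m\in\N_0$, and $\rank X_0\leq m$ a.s.
\end{corollary}

\subsection{A comparison of \texorpdfstring{$B$ and $Q$}{B and Q}}
The following proposition is the central step.

\begin{proposition}\label{prop:key}
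Let $X$ be a solution, let $s\geq0$ and $k\in\N_0$, and let $v\in H$ satisfy $Qv\neq0$ and
\begin{equation}\label{eq:keyass}
\P\big(\dim(\ran X_s+\R Qv)\geq k+1\big)>0.
\end{equation}
Then $\la Bv,v\ra\geq k\la Qv,v\ra$. Equality holds if, in addition, $\rank X_{s+t}\leq k$ a.s.\ for each sufficiently small $t>0$.
\end{proposition}

Its proof rests on the small-time behaviour of~\eqref{eq:Phi}. We write symmetric matrices on $\R\oplus\R^k$ in block form; for $k=0$ only the upper left entry is present.

\begin{lemma}\label{lem:blowup}
Let $x\in S^+(H)$, let $\la Qv,v\ra=1$, and let $K\in L(\R^k,H)$ satisfy $K^*Qv=0$. Put $\beta=\la Bv,v\ra$, $\Gamma=K^*xK$ and $y=K^*xv$. Define $P^{(t)}\in L(\R\oplus\R^k,H)$ by $P^{(t)}(z_0,z)=t^{-1}z_0v+Kz$. There are numbers $\gamma_t$, not depending on $u$, such that for every positive definite $u=\left(\begin{smallmatrix}a&p^*\\p&w\end{smallmatrix}\right)$ we have $\lim_{t\downarrow0}(\Phi_t(x,P^{(t)},u)-\gamma_t)=f(u)$, where
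\begin{equation}\label{eq:f}
f(u)=\frac\beta2\log a+\tr(\Gamma w)-\frac1a\Big(\la\Gamma p,p\ra-\la y,p\ra+\frac14\la xv,v\ra\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\theta(r)=\la Q_rv,v\ra$, so that $\theta(r)/r\to1$ as $r\downarrow0$. For $0\leq r\leq t$ and $e_0=(1,0)$,
\[
(P^{(t)})^*Q_rP^{(t)}=\frac{\theta(r)}{t^2}e_0e_0^*+\Delta,\qquad
\Delta=\begin{pmatrix}0&t^{-1}(K^*Q_rv)^*\\t^{-1}K^*Q_rv&K^*Q_rK\end{pmatrix}.
\]
We have $t^{-1}|K^*Q_rv|\leq\sup_{\rho\leq t}|K^*T_\rho^*QT_\rho v|$, which tends to $|K^*Qv|=0$. Thus, as $t\downarrow0$ and uniformly in $r\in[0,t]$, we have $\Delta\to0$ and
\[
\tilde u=\begin{pmatrix}\tilde a&\tilde p^*\\\tilde p&\tilde w\end{pmatrix}:=(u^{-1}+2\Delta)^{-1}\to u.
\]
The formula for the inverse of a rank-one perturbation gives
\[
\psi_r=\Big(\tilde u^{-1}+\frac{2\theta(r)}{t^2}e_0e_0^*\Big)^{-1}
=\begin{pmatrix}0&0\\0&\tilde w-\tilde p\tilde p^*/\tilde a\end{pmatrix}
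+\frac{t^2}{t^2/\tilde a+2\theta(r)}\begin{pmatrix}1\\\tilde p/\tilde a\end{pmatrix}\begin{pmatrix}1\\\tilde p/\tilde a\end{pmatrix}^{\!*}.
\]
Consequently, for every bounded self-adjoint $D$,
\begin{equation}\label{eq:traceD}
\begin{aligned}
\tr\big(\psi_r(P^{(t)})^*DP^{(t)}\big)&=\tr\big(K^*DK(\tilde w-\tilde p\tilde p^*/\tilde a)\big)\\
&\quad+\frac{\la D(v+tK\tilde p/\tilde a),v+tK\tilde p/\tilde a\ra}{t^2/\tilde a+2\theta(r)}.
\end{aligned}
\end{equation}

First take $r=t$ and $D=T_t^*xT_t$, which tends strongly to $x$. We have
\[
\frac1{t^2/\tilde a+2\theta(t)}-\frac1{2\theta(t)}\to-\frac1{4a},\qquad\frac{2t}{t^2/\tilde a+2\theta(t)}\to1.
\]
So the first term of~\eqref{eq:Phi} equals
\begin{equation}\label{eq:firstterm}
\frac{\la xT_tv,T_tv\ra}{2\theta(t)}+\tr(\Gamma w)-\frac{\la\Gamma p,p\ra}a+\frac{\la y,p\ra}a-\frac{\la xv,v\ra}{4a}+o(1).
\end{equation}

Next take $D=T_r^*BT_r$ and write $\beta(r)=\la BT_rv,T_rv\ra$. Then~\eqref{eq:traceD} differs from $\beta(r)/(t^2/\tilde a+2\theta(r))$ by $O(1+t/(t^2+r))$. The integral of this error over $[0,t]$ is $O(t\log(1/t))$. Substituting $r=t^2\rho$, we also find
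\begin{align*}
&\int_0^t\Big(\frac{\beta(r)}{t^2/\tilde a+2\theta(r)}-\frac{\beta(r)}{t^2+2\theta(r)}\Big)dr\\
&\qquad=\int_0^{1/t}\frac{\beta(t^2\rho)\,(1-1/\tilde a)}{(1/\tilde a+2t^{-2}\theta(t^2\rho))\,(1+2t^{-2}\theta(t^2\rho))}\,d\rho\\
&\qquad\to\beta\int_0^\infty\Big(\frac1{1/a+2\rho}-\frac1{1+2\rho}\Big)d\rho=\frac\beta2\log a.
\end{align*}
Here dominated convergence applies because $t^{-2}\theta(t^2\rho)\geq\rho/2$ for small $t$ and $\rho\leq1/t$, so that the integrand is $O((1+\rho)^{-2})$. Together with~\eqref{eq:firstterm} this proves the lemma, with
\[
\gamma_t=\frac{\la xT_tv,T_tv\ra}{2\theta(t)}+\int_0^t\frac{\beta(r)}{t^2+2\theta(r)}\,dr.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We may assume that $\la Qv,v\ra=1$. By~\eqref{eq:keyass} and~\eqref{eq:rankcompression}, the compression of $X_s$ to $(Qv)^\perp$ has rank at least $k$ with positive probability. Taking columns from a countable dense subset of $(Qv)^\perp$, we find a deterministic $K\in L(\R^k,H)$ such that $K^*Qv=0$ and $K^*X_sK$ is invertible with positive probability.

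Let $t_j\downarrow0$, and let $\mu_j(\omega,\cdot)$ be a regular conditional law of $(P^{(t_j)})^*X_{s+t_j}P^{(t_j)}$ given $\cF_s$. By Theorem~\ref{thm:laplace} and continuity in $u$, for almost every $\omega$,
\[
\int\e^{-\tr(u\zeta)}\mu_j(\omega,d\zeta)=\exp\big(-\Phi_{t_j}(X_s(\omega),P^{(t_j)},u)\big)\quad\text{for all }j\text{ and all }u\in S^{++}(\R^{1+k}).
\]
Under the additional hypothesis we take $t_1$ small, so that for almost every $\omega$ all $\mu_j(\omega,\cdot)$ are also carried by the singular matrices. Fix such an $\omega$ for which $\Gamma=K^*xK$ is invertible, where $x=X_s(\omega)$.

Let $a>0$ and $u_a=\diag(a,I)$. Let $\nu_j$ be the probability measure proportional to $\e^{-\tr(u_a\zeta)}\mu_j(\omega,d\zeta)$. The constants $\gamma_{t_j}$ cancel in the normalisation, so Lemma~\ref{lem:blowup} gives
\[
\int\e^{-\tr(u\zeta)}\nu_j(d\zeta)\to\exp\big(f(u_a)-f(u_a+u)\big)
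\]
for all symmetric $u$ in a neighbourhood of $0$. The choice $u=-\eps I$ shows that the $\nu_j$ have uniformly bounded exponential moments. Hence a subsequence converges weakly to a probability measure $\nu$ on $S^+(\R^{1+k})$ whose Laplace transform near $0$ is the right-hand side. Under the additional hypothesis, $\nu$ is carried by the closed set of singular matrices.

Write $\zeta=\left(\begin{smallmatrix}\zeta_0&\eta^*\\\eta&\Xi\end{smallmatrix}\right)$, and note that its pairing with $\left(\begin{smallmatrix}a&p^*\\p&w\end{smallmatrix}\right)$ is $a\zeta_0+2\la p,\eta\ra+\tr(w\Xi)$. Since $f$ depends on $w$ only through $\tr(\Gamma w)$, we have $\Xi=\Gamma$ $\nu$-a.s. Differentiating~\eqref{eq:f} at $u_a$ gives
\[
\E_\nu\zeta_0=\frac\beta{2a}+\frac{\la xv,v\ra}{4a^2},\qquad\E_\nu\eta=\frac y{2a},\qquad\operatorname{Cov}_\nu(\eta)=\frac\Gamma{2a}.
\]
Therefore
\begin{equation}\label{eq:schur}
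2a\,\E_\nu\big[\zeta_0-\la\Gamma^{-1}\eta,\eta\ra\big]=\beta-k+\frac{\la xv,v\ra-\la\Gamma^{-1}y,y\ra}{2a}.
\end{equation}
The Schur complement $\zeta_0-\la\Gamma^{-1}\eta,\eta\ra$ equals $\det\zeta/\det\Gamma$ $\nu$-a.s. So~\eqref{eq:schur} is non-negative, and it vanishes under the additional hypothesis. This holds for every $a>0$. Letting $a\to\infty$ proves both assertions.
\end{proof}

\begin{corollary}\label{cor:rankbound}
Let $X$ be a solution. Then $B\geq0$, the number $\kappa=\max\{k\in\N_0\colon B\geq kQ\}$ is finite, and $\rank X_s\leq\kappa+1$ a.s.\ for every $s\geq0$.
\end{corollary}

\begin{proof}
The vectors $v$ with $Qv\neq0$ are dense in $H$. For each of them~\eqref{eq:keyass} holds with $k=0$, so $B\geq0$. As $Q\neq0$, $\kappa$ is finite. If $\P(\rank X_s\geq\kappa+2)>0$, then~\eqref{eq:keyass} holds for all these $v$ with $k=\kappa+1$. This gives $B\geq(\kappa+1)Q$, a contradiction.
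\end{proof}

\subsection{Proof of Theorem~\ref{thm:char}}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Let $X$ be a solution and let $\kappa$ be as in Corollary~\ref{cor:rankbound}, so that $\Da=\{x\colon d(x)\leq\kappa+1\}$. By Lemma~\ref{lem:reach}\ref{it:dt}, the event $\{X_0\notin\Da\}$ is the union of the events
\[
G_\delta=\{\|X_0\|_{L(H)}\leq1/\delta,\ d_\delta(X_0)\geq\kappa+2\}\in\cF_0,\qquad1/\delta\in\N.
\]
If $\P(G_\delta)>0$, then $X$ is still a solution under $\P(\,\cdot\,|G_\delta)$. We may therefore assume that $\P(G_\delta)=1$ for some $\delta$, and we have to show that $X_0\in\Db$ a.s.

Let $m$ be the largest integer such that $\P(\rank X_s=m)>0$ for some $s\in[0,\delta)$, and put $\Omega_s=\{\rank X_s=m\}$. By Corollary~\ref{cor:rankbound},
\begin{equation}\label{eq:mbound}
m\leq\kappa+1,\qquad B\geq(m-1)Q,\qquad\rank X_s\leq m\ \text{ a.s.\ for each }s\in[0,\delta).
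\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\P\big(\Omega_s\cap\{\ran Q\not\subseteq\ran X_s\}\big)>0\quad\text{for some }s\in[0,\delta).
\end{equation}
In Steps 1--3 we suppose that~\eqref{eq:claim} fails and reach a contradiction. Note that then $m\geq1$, because $Q\neq0$.

\emph{Step 1. There is a set $\cT\subseteq(0,\delta)$ of full Lebesgue measure such that, for each $r\in\cT$, we have $E_0\subseteq\ran X_r$ a.s.\ on $\Omega_r$.}

Fix a countable subset of $D(A^2)$ that is dense in $H$. Let $P\in L(\R^{m+1},H)$ have its columns in this set, and let $\tau\in(0,\delta)$ be rational. By~\eqref{eq:mbound}, the process $\det Z$ of Lemma~\ref{lem:frame} vanishes identically, and hence so does its drift. Thus $\Lambda(X_r,T_{\tau-r}P)=0$ for $dr\otimes\P$-almost all $(r,\omega)\in[0,\tau]\times\Omega$. There are countably many pairs $(\tau,P)$. So for $r$ in a set $\cT$ of full measure, this identity holds a.s.\ for all pairs with $\tau>r$ simultaneously. Letting $\tau\downarrow r$ and using the continuity of $\Lambda(x,\cdot)$, we obtain for $r\in\cT$ that a.s.
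\[
\Lambda(X_r,P)=0\qquad\text{for all }P\in L(\R^{m+1},H).
\]
On $\Omega_r$, let the first column of $P$ be any $h\in\ker X_r$, and let the others form a basis of $\ran X_r$. Then $\adj(P^*X_rP)$ is a positive multiple of $\diag(1,0,\dots,0)$, so $\la(B-mQ)h,h\ra=0$. As~\eqref{eq:claim} fails, $Q$ vanishes on $\ker X_r$ a.s.\ on $\Omega_r$. Since $B\geq0$, the same then holds for $B$. Taking orthogonal complements completes Step~1.

\emph{Step 2. Let $0\leq s<t$ with $t\in\cT$, and let $g\in E_0\setminus\{0\}$. Then a.s.\ the orthogonal projection of $T_{t-s}^*\ran X_s$ onto $g^\perp$ has dimension less than $m$.}

Let $P\in L(\R^m,H)$ have range in $D(A^2)\cap g^\perp$. Outside $\Omega_t$ we have $\rank X_t<m$ a.s. On $\Omega_t$ the vector $g$ lies in $\ran X_t$ a.s., and $P^*g=0$. So $\det(P^*X_tP)=0$ a.s.\ by~\eqref{eq:rankcompression}. Now apply Lemma~\ref{lem:frame} with $n=m$ and $\tau=t$. By~\eqref{eq:mbound} we have $\Lambda\geq0$, so $\det Z$ is a non-negative submartingale that vanishes at time $t$. It follows that
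\[
\det(P^*T_{t-s}^*X_sT_{t-s}P)=0\quad\text{a.s.}
\]
A dense subspace of $H$ meets a closed hyperplane in a dense subset of that hyperplane. By separability and continuity, the last identity therefore holds a.s.\ for all $P\in L(\R^m,g^\perp)$ simultaneously. In view of~\eqref{eq:rankcompression}, this is the assertion of Step~2.

\emph{Step 3. The contradiction.}

Choose $s\in[0,\delta)$ with $\P(\Omega_s)>0$, and a countable set $\cT'\subseteq\cT\cap(s,\delta)$ that is dense in $(s,\delta)$. Fix $\omega\in\Omega_s\cap G_\delta$ at which the conclusion of Corollary~\ref{cor:deterministic} holds, and at which the conclusion of Step~2 holds for all $t\in\cT'$ and all $g$ in a countable dense subset of $E_0\setminus\{0\}$. Put $F=\ran X_s(\omega)$.

As $\dim F=m$, strong continuity gives $\eps\in(0,\delta-s)$ such that $\dim T_r^*F=m$ for $r<\eps$. Let $R=(\cT'-s)\cap(0,\eps)$. If $r\in R$ and $g$ belongs to our countable set, the projection onto $g^\perp$ is not injective on $T_r^*F$. Hence $g\in T_r^*F$. We conclude that
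\[
E_0\subseteq T_r^*F\qquad\text{for all }r\in R.
\]
Fix $r\in R$. For $\rho\in R\cap(0,r)$ we get $T_{r-\rho}^*E_0\subseteq T_{r-\rho}^*T_\rho^*F=T_r^*F$. Since $R$ is dense in $(0,\eps)$, it follows that $T_\sigma^*E_0\subseteq T_r^*F$ for all $\sigma\in[0,r]$. Lemma~\ref{lem:reach}\ref{it:Et} now gives $E\subseteq T_r^*F$. Therefore
\[
m=\dim(E+T_r^*F)=d_r(X_s(\omega))=d_{s+r}(X_0(\omega))\geq d_\delta(X_0(\omega))\geq\kappa+2.
\]
This contradicts~\eqref{eq:mbound}, and~\eqref{eq:claim} is proved.

\emph{Step 4. We have $B=mQ$.}

Take $s$ as in~\eqref{eq:claim}. Let $H_0$ be the linear space of all $v\in H$ such that $Qv\in\ran X_s$ a.s.\ on $\Omega_s$. By~\eqref{eq:claim} and separability, $H_0\neq H$, so $H\setminus H_0$ is dense. Every $v\notin H_0$ satisfies $Qv\neq0$ and~\eqref{eq:keyass} with $k=m$. By~\eqref{eq:mbound}, the equality case of Proposition~\ref{prop:key} applies and gives $\la Bv,v\ra=m\la Qv,v\ra$. Hence $B=mQ$.

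\emph{Step 5. The trace condition.}

We know from~\eqref{eq:mbound} that $\rank X_0\leq m$ a.s. It remains to prove that $\tr Q_1<\infty$ if $m\geq1$. For $B=mQ$ and $u=I$, the integral in~\eqref{eq:Phi} equals $\frac m2\log\det(I+2P^*Q_tP)$, as differentiation in $t$ shows. By Corollary~\ref{cor:rankbound}, $\tr X_1<\infty$ a.s. For every isometry $P\colon\R^n\to H$, Theorem~\ref{thm:laplace} thus gives
\[
0<\E\e^{-\tr X_1}\leq\E\e^{-\tr(P^*X_1P)}\leq\det(I+2P^*Q_1P)^{-m/2}\leq\big(1+2\tr(P^*Q_1P)\big)^{-m/2}.
\]
So $\tr(P^*Q_1P)$ is bounded uniformly in $n$ and $P$, and $\tr Q_1<\infty$. Hence $X_0\in\Db$ a.s. The second assertion of the theorem now follows from Theorem~\ref{thm:existence}.
\end{proof}

\begin{remark}
For $m\geq1$ the trace condition in~\ref{it:b} reads $\int_0^1\|\sqrt Q\e^{tA}\|_{L_2(H)}^2\,dt<\infty$. The standing assumption of~\cite{CCK} is written with the two factors in the opposite order, and is used there to make $Q_t$ of trace class. The two conditions coincide when $A$ is self-adjoint, and both hold when $Q$ is of trace class. Step~5 shows that the order used here is the necessary one.
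\end{remark}

\subsection{Examples}

\begin{example}
Let $H=\R^n$ and $B=\alpha Q$. Then $E$ is the range of the Kalman matrix, and
\[
d(x_0)=\rank\big[\,x_0,\ Q,\ A^*Q,\ \dots,\ (A^*)^{n-1}Q\,\big].
\]
Take $Q=e_1\otimes e_1$ and $x_0=0$. For $A=0$, every $\alpha\geq0$ is possible. If instead $A^*e_j=e_{j+1}$ for $j<n$, the possible values are exactly $\alpha\in\N_0\cup[n-1,\infty)$, just as for invertible $Q$.
\end{example}

\begin{example}\label{ex:heat}
Let $A$ be the Dirichlet Laplacian on $L^2(0,1)$, let $Q=c\otimes c$ with $c\neq0$, and let $B=\alpha Q$. The eigenvalues of $A$ are simple, so $\dim E$ is the number of non-zero sine coefficients of $c$. If this number is infinite, then $\alpha$ has to be an integer, although $Q$ has rank one.

Now let $c=\sin(\pi\,\cdot)$ and $x_0=g\otimes g$, where $g$ has infinitely many non-zero sine coefficients. Then $d(x_0)=2$, and a solution exists if and only if $\alpha\geq1$. By Corollary~\ref{cor:deterministic}, $\Pi X_t\Pi=(\Pi T_tg)\otimes(\Pi T_tg)$. The vectors $\Pi T_tg$ span an infinite-dimensional space, so no finite-dimensional subspace contains the ranges of all $X_t$.
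\end{example}

\begin{example}
Let $\dim H=\infty$ and let $Q$ be injective and of trace class. One might hope to obtain a process of infinite rank from a drift whose eigenvalues decay much more slowly than those of $Q$, such as $B=\lambda Q^\gamma$ with $\lambda>0$ and $\gamma\in(0,1)$. By Corollary~\ref{cor:rigid} there is no solution at all, whatever $A$ and $x_0$ are.
\end{example}

\section{Sample paths of Wishart processes}\label{sec:paths}

\subsection{Continuity in the trace norm}
The stochastic convolution $\xi$ of~\eqref{eq:xi} has a continuous modification if $\int_0^1t^{-\eps}\|\sqrt QT_t\|_{L_2(H)}^2\,dt<\infty$ for some $\eps>0$, see~\cite[Theorem 5.9]{DZ}. This covers every $Q$ of trace class.

\begin{theorem}\label{thm:continuity}
Let $\mu(\Da\cup\Db)=1$. If $\dim E<\infty$ or $B=0$, there is a continuous solution with initial law $\mu$. In all other cases, such a solution exists if and only if $\xi$ has a modification with continuous paths in $H$.
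\end{theorem}

\begin{proof}
If $\xi$ has a continuous modification, the process in~\eqref{eq:OU} can be chosen continuous in the trace norm. This applies when $\dim E<\infty$, because $Q$ then has finite rank. If $\dim E=\infty$ and $B=0$, then $\Da\cup\Db=\{0\}$ and $X=0$ is a solution. With Theorem~\ref{thm:existence}, this proves all the existence statements.

Now let $\dim E=\infty$ and $B\neq0$, so that $\mu(\Db)=1$ and $B=mQ$ with $m\geq1$. Let $X'$ be a continuous solution with initial law $\mu$, and let $X$ be given by~\eqref{eq:OU}. Choose an orthonormal basis of $H$ in $D(A)$, and let $\pi_n$ be the projection onto the span of its first $n$ vectors. By Dini's theorem, for each $\tau>0$,
\[
\sup_{t\in[0,\tau]\cap\mathbb Q}\tr\big((I-\pi_n)X_t'\big)\to0\quad\text{a.s.\ as }n\to\infty.
\]
By Corollary~\ref{cor:unique} the same holds for $X$. Each $\pi_nY^1$ has a continuous modification, and $\|(I-\pi_n)Y_t^1\|^2\leq\tr((I-\pi_n)X_t)$. So these modifications are a.s.\ uniformly Cauchy on bounded intervals. Their limit is a continuous modification of $Y^1$, and hence $\xi_t^1=Y_t^1-T_t^*y_1$ has one as well.
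\end{proof}

\subsection{The rank at all positive times}

\begin{theorem}\label{thm:rank}
Let $B=mQ$ with $m\in\N_0$, and let $\dim E\geq m+2$. Then every continuous solution satisfies
\[
\P(\rank X_t=m\text{ for all }t>0)=1.
\]
\end{theorem}

\begin{proof}
Here $\Da$ is empty. By Theorem~\ref{thm:char} and Corollary~\ref{cor:unique}, $X=0$ if $m=0$. If $m\geq1$, then $X$ has the finite-dimensional distributions of the process in~\eqref{eq:OU}. So a.s.\ $\rank X_t\leq m$ for all rational $t$, and then for all $t$ by lower semicontinuity of the rank.

For the lower bound fix $0<t_0<t_1$. By Lemma~\ref{lem:reach}\ref{it:Qt} we have $\rank Q_{t_0}\geq m+2$. Hence there is $P\in L(\R^{m+2},H)$ with range in $D(A)$ and $P^*Q_{t_0}P\geq I$. Let $M_t$ be the $m\times(m+2)$ matrix with rows $P^*Y_t^i$. Up to its initial value, each entry is a Brownian motion plus the time integral of a locally square integrable process. We may thus take $M$ to be locally H\"older continuous of every order below $1/2$. The continuous processes $M^*M$ and $P^*XP$ have the same law. It therefore suffices to show that a.s.\ $\sigma_t=\min_{|\lambda|=1}|M_t^*\lambda|$ has no zero in $[t_0,t_1]$.

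Let $t\geq t_0$. Given the initial value, the rows of $M_t$ are independent Gaussian vectors with covariance $P^*Q_tP\geq I$. If $\sigma_t\leq\eps$, then some row lies within distance $\sqrt m\,\eps$ of the span of the others, and this span has codimension at least $3$. Hence $\P(\sigma_t\leq\eps)\leq C_m\eps^3$.

Let $A_N$ be the event that $\sigma_t\leq N^{-2/5}$ for some $t\in[t_0,t_1]\cap(t_0+N^{-1}\N_0)$. Then $\P(A_N)=O(N^{-1/5})$. If $\sigma$ has a zero in $[t_0,t_1]$, then H\"older continuity of an order in $(2/5,1/2)$ shows that $A_N$ occurs for all large $N$. By Fatou's lemma this has probability zero. Finally, let $t_0\downarrow0$ and $t_1\uparrow\infty$ along sequences.
\end{proof}

\appendix
\section{Two elementary lemmas}

\begin{lemma}\label{lem:reach}
For $t>0$ let $E_t$ be the closed linear span of $\bigcup_{r\in[0,t]}T_r^*E_0$.
\begin{enumerate}[label=\textup{(\roman*)}]
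\item\label{it:Et} If $\dim E_t<\infty$, then $E_t=E$.
\item\label{it:dt} For $x\in S^+(H)$, the function $t\mapsto d_t(x)$ is non-increasing and tends to $d(x)$ as $t\downarrow0$.
\item\label{it:Qt} If $B$ is a multiple of $Q$, then $\rank Q_t=\dim E$ for all $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:Et} The spaces $E_r$, $0<r\leq t$, are nested and finite-dimensional, so $E_\eps=E_{2\eps}$ for some $\eps\in(0,t/2]$. For $r\leq\eps$ we get $T_r^*E_\eps\subseteq E_{2\eps}=E_\eps$. By the semigroup property $E_\eps$ is invariant under all $T_r^*$. Hence $E=E_\eps=E_t$.

\ref{it:dt} Monotonicity follows from~\eqref{eq:dt} and $\Pi T_{t+s}^*=(\Pi T_s^*)(\Pi T_t^*)$. If $\Pi g_1,\dots,\Pi g_k$ are linearly independent, with $g_i\in\ran x$, then so are $\Pi T_t^*g_1,\dots,\Pi T_t^*g_k$ for small $t$. This gives the limit.

\ref{it:Qt} We have $\la Q_th,h\ra=0$ if and only if $QT_rh=0$ for all $r\leq t$. So $\ker Q_t=E_t^\perp$, and $\dim E_t=\dim E$ by~\ref{it:Et}.
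\end{proof}

\begin{lemma}\label{lem:test}
Let $X$ be a solution and let $g,h\in C^1([0,\tau],D(A))$, where $D(A)$ carries the graph norm. For each $t\in[0,\tau]$, almost surely,
\begin{align*}
\la X_tg_t,h_t\ra&=\la X_0g_0,h_0\ra+\int_0^t\la dW_s\sqrt Qg_s,\sqrt{X_s}h_s\ra+\int_0^t\la dW_s\sqrt Qh_s,\sqrt{X_s}g_s\ra\\
&\quad+\int_0^t\big(\la Bg_s,h_s\ra+\la X_s(g_s'+Ag_s),h_s\ra+\la X_sg_s,h_s'+Ah_s\ra\big)\,ds.
\end{align*}
\end{lemma}

\begin{proof}
The right-hand side of~\eqref{eq:weak} is a continuous semimartingale, and it agrees with the left-hand side $dt\otimes\P$-almost everywhere. Integration by parts and bilinearity give the formula when $g$ and $h$ are polynomials in $t$ with coefficients in $D(A)$. Such polynomials are dense in $C^1([0,\tau],D(A))$. Since $\int_0^\tau\|X_s\|_{L(H)}\,ds<\infty$ a.s., every term converges in probability along an approximating sequence.
\end{proof}

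\end{document}
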